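\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\err}{err}

\title{Tiered Random Matching Markets:\\ Rank under Arbitrary Popularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random matching markets with a constant number of tiers on each side, in which preference lists are sampled according to public scores. Ashlagi, Braverman, Saberi, Thomas and Zhao found the average rank of each tier in the man-optimal stable matching when the market is balanced and the scores are constants. We allow any imbalance and any scores, with no restriction on how they vary with the market size $n$.

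One finite system of equations always gives the order of every average rank. It also gives the leading constants, except in an explicit critical regime, where we show that ranks need not concentrate. In a balanced market, the earlier formulas hold if and only if the women's scores differ by a factor $o(n/\ln n)$ and the men's by a factor $o(\ln n)$. We also determine when the matching is sorted by tier, and prove a conjecture of the same authors on match types under growing scores.
\end{abstract}

\section{Introduction}

The deferred acceptance algorithm of~\cite{GS62} finds the stable matching that is best for every man. A basic question about this matching is how an agent's outcome depends on how attractive the other side finds that agent.

Ashlagi, Braverman, Saberi, Thomas and Zhao~\cite{ABSTZ21} studied this question in \emph{tiered random markets}. Of $n$ women, a fraction $\epsilon_i$ have public score $\alpha_i$, and of $n$ men, a fraction $\delta_j$ have public score $\beta_j$. Each agent ranks the other side by weighted sampling without replacement. For fixed scores, they proved that the average ranks of tier $j$ men and of tier $i$ women are asymptotic to
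\begin{equation}\label{eq:old}
\frac{\bm\epsilon\cdot\bm\alpha}{\alpha_{\min}}\cdot\frac{1}{\bm\delta\cdot\bm\beta^{-1}}\cdot\frac{\ln n}{\beta_j}
\qquad\text{and}\qquad
(\bm\delta\cdot\bm\beta)(\bm\delta\cdot\bm\beta^{-1})\frac{\alpha_{\min}}{\alpha_i}\cdot\frac{n}{\ln n},
\end{equation}
and that the tiers of two partners are asymptotically independent. They asked what happens when the scores grow with $n$ or the market is unbalanced, and when the matching becomes sorted.

We answer these questions for a constant number of tiers of size $\Theta(n)$. Since we assume nothing about the scores, the model runs from uniform preferences to tiers that everyone ranks in the same order. Write $a=\alpha_{\max}/\alpha_{\min}$ and $b=\beta_{\max}/\beta_{\min}$. Our results are the following.
\begin{enumerate}
\item (Theorem~\ref{thm:main}.) For all scores and any imbalance, the system~\eqref{eq:system} gives every average rank up to a factor that is bounded in probability. Unless the market is \emph{critical}, it gives the ranks up to $1+o(1)$ and the fractions of match types up to $o(1)$. A balanced market can be critical only if the top few tiers of the two sides have the same total size up to $O(1)$ agents, and the scores on both sides then drop by a factor $\Omega(n)$.
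\item (Theorem~\ref{thm:frechet}.) The exception cannot be removed. In one critical market, the average rank of the top men divided by $\sqrt n$ has a nondegenerate limit law.
\item (Theorem~\ref{thm:threshold}.) In a balanced market, the formulas~\eqref{eq:old} hold if and only if
\[ a=o(n/\ln n)\qquad\text{and}\qquad b=o(\ln n). \]
\item (Theorems~\ref{thm:sorting} and~\ref{thm:conj}.) The same condition characterizes the absence of sorting, apart from the cases $a\to1$ and $b\to1$. With two equal tiers per side, $\bm\alpha=(5,1)$ and $b\gg\ln n$, the fraction of top men who marry top women tends to the root of $x^5+x=1$. This was conjectured in~\cite[Section 6.3]{ABSTZ21} for $b=\sqrt n/2$.
\end{enumerate}

\subparagraph*{Intuition and Observations.}
Doubling a man's score doubles his chance of acceptance only while that chance is small. A bottom-tier woman in a balanced market receives about $\ln n$ proposals. A man who is $\ln n$ times more popular than her other suitors is therefore accepted with constant probability, and further popularity helps him less than proportionally. A man, in turn, has at least on the order of $n/\ln n$ women who would accept him. This is why the two thresholds are so different.

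Beyond the thresholds, the market can break into blocks that exchange only $o(n)$ partners. Within a block, stability leaves one degree of freedom, which trades the men's ranks against the women's. That degree of freedom is fixed by counting the few agents who cross the lower boundary of the block. If their number is bounded, its fluctuations can change the ranks of the whole block by a constant factor. This is the critical regime.

\subparagraph*{Techniques.}
We start from the integral formula for the probability that a matching is stable~\cite{Knuth76,Pit89}. In a tiered market its exponent is a bilinear form of bounded rank. We use this to show that, at a polynomial cost in probability, the agents on either side behave as if each chose independently from a Poisson number of options. So every stable matching nearly solves a finite system of equations.

This system has many near-solutions. We use total positivity to show that one number per block determines each of them. To bound these numbers from above, we embed deferred acceptance in independent Poisson processes and count the agents crossing each boundary. To bound them from below, we apply the same upper bound to the woman-optimal matching of the market with one man deleted.

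\subsection{Related literature}

For uniform preferences, the average ranks were studied in~\cite{Wil72,Pit89,Pit92} for balanced markets and in~\cite{AKL17,Pit19} for unbalanced ones. The closest work to ours is~\cite{ABSTZ21}. Ashlagi, Braverman and Zhao~\cite{ABZ23} later allowed personalized scores. They showed that rescaled ranks are nearly exponential in every stable matching, with a scale that depends on the matching. They also use a union bound over the integral formula. Both~\cite{ABZ23} and the related work of Menzel~\cite{Men15} require bounded ratios between scores. Our scores are common to all agents, but their ratios are arbitrary.

Strongly correlated preferences have mostly been studied with other questions in mind. Gimbert, Mathieu and Mauras~\cite{GMM19} allow unbounded popularities and bound the number of stable partners and the spread of their ranks. Wang~\cite{Wan26} proves that stable matchings are assortative under Mallows preferences.

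Our system is a two-sided relative of Arnosti's continuum model~\cite{Arn22}, in which the demand for each school is Poisson and whose accuracy is tested by simulation. The lattice and mass-counting arguments in Lemmas~\ref{lem:unique} and~\ref{lem:join} follow those used for continuum markets in~\cite{AL16,Arn22}.

Section~\ref{sec:defs} defines the model and the system. Sections~\ref{sec:near} and~\ref{sec:typical} study near-solutions and connect them to stable matchings. Section~\ref{sec:rank} proves the main theorem, and Section~\ref{sec:balanced} applies it to balanced markets. The longer proofs are in the appendices.

\section{Definitions and Preliminaries}\label{sec:defs}

\begin{definition}
Fix $k$ and $l$. A \emph{tiered market} has men $M=M_1\cup\dots\cup M_k$ and women $W=W_1\cup\dots\cup W_l$, with $\Theta(n)$ agents in each tier. The tiers have scores $\beta_1\ge\dots\ge\beta_k>0$ and $\alpha_1\ge\dots\ge\alpha_l>0$, which may depend on $n$ in any way. Put
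\[ A_i(x)=1-e^{-\alpha_ix},\qquad B_j(y)=1-e^{-\beta_jy}. \]
For $m\in M_j$ and $w\in W_i$, the value $X_{mw}$ of $w$ to $m$ has distribution function $A_i$, and the value $Y_{wm}$ of $m$ to $w$ has distribution function $B_j$. All values are independent, and agents prefer smaller values.
\end{definition}

This is equivalent to weighted sampling without replacement. We also write $\alpha_w,A_w,\beta_m,B_m$ for the quantities of an agent's tier. Given a matching, let $x_m$ and $y_w$ be the values of $m$ and $w$ for their partners, with value $\infty$ for an unmatched agent. The matching is \emph{stable} if no pair has both $X_{mw}<x_m$ and $Y_{wm}<y_w$. In man-proposing deferred acceptance (DA), free men propose down their lists and each woman holds her best proposal. In any order of execution, DA ends in the man-optimal stable matching~\cite{GS62,RS90}.

The \emph{rank} of $m$ is $\#\{w:X_{mw}\le x_m\}$, and the rank of $w$ is defined likewise. Let $\overline R^M_j$ and $\overline R^W_i$ be the average ranks in $M_j$ and $W_i$. Let $N_{ji}$ be the number of matches between $M_j$ and $W_i$.

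\subsection{The Poisson system}

For $r\in[0,\infty)^l$, consider a man who has $Z_i$ options in tier $i$, where the $Z_i$ are independent Poisson variables with means $r_i$. Each option in tier $i$ has an independent value drawn from $A_i$. Let $P_r$ be the law of the value $x$ and the tier of his best option, with $x=\infty$ if he has none. Define
\[
K_r(x)=\sum_ir_iA_i(x),\qquad
\phi_i(r)=\int_0^\infty e^{-K_r}\,dA_i=\E_{P_r}[A_i(x)]=\E\Big[\frac{\alpha_i}{\alpha_i+\sum_h\alpha_hZ_h}\Big].
\]
His value exceeds $x$ with probability $e^{-K_r(x)}$. On tier $i$, the law $P_r$ has density $r_ie^{-K_r}dA_i$ and mass $r_i\phi_i(r)$. For a woman with parameter $s\in[0,\infty)^k$, define $\psi_j(s)$ in the same way from the functions $B_j$.

Put $q_i=|W_i|$ and $p_j=|M_j|$, except that $p_1=|M_1|-\frac12$. For $k\times l$ matrices $\rho$ and $\sigma$, let
\[ \Phi(\rho)_{ji}=p_j\,\phi_i(\rho_{j\cdot}),\qquad \Psi(\sigma)_{ji}=q_i\,\psi_j(\sigma_{\cdot i}). \]
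Both maps reverse the entrywise order. The \emph{Poisson system} is
\begin{equation}\label{eq:system}
\sigma=\Phi(\rho),\qquad\rho=\Psi(\sigma).
\end{equation}
Informally, $\sigma_{ji}$ counts the tier $j$ men who would propose to a new tier $i$ woman, and $\rho_{ji}$ counts the tier $i$ women who would accept a new tier $j$ man. Removing half a man from the top tier is what selects the man-optimal matching.

\begin{lemma}\label{lem:unique}
The system~\eqref{eq:system} has a unique solution $z^*=(\sigma^*,\rho^*)$.
\end{lemma}
\begin{proof}
The map $\Phi\circ\Psi$ is increasing on a box, so it has a least and a greatest fixed point. Every solution satisfies
\[ \sum_jp_j\big(1-e^{-\sum_i\rho_{ji}}\big)=\sum_{j,i}\sigma_{ji}\rho_{ji}=\sum_iq_i\big(1-e^{-\sum_j\sigma_{ji}}\big). \]
From the least to the greatest $\sigma$, the left side weakly decreases. The right side strictly increases unless the two fixed points coincide.
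\end{proof}

The predicted ranks and numbers of matches are
\[ R^M_j=\sum_iq_i\phi_i(\rho^*_{j\cdot}),\qquad R^W_i=\sum_jp_j\psi_j(\sigma^*_{\cdot i}),\qquad F^*_{ji}=\sigma^*_{ji}\rho^*_{ji}. \]

\subsection{Critical cuts}

A \emph{cut} is a pair $(J,I)$ with $1\le J\le k$ and $1\le I\le l$. Its \emph{top} agents are the men in tiers $j\le J$ and the women in tiers $i\le I$. Let $d=d_{JI}$ be the number of top women minus the number of top men. The predicted numbers of top women and of top men without a top partner are
\[ U^*=\sum_{i\le I}q_i-\sum_{j\le J,\,i\le I}F^*_{ji},\qquad D^*=\sum_{j\le J}p_j-\sum_{j\le J,\,i\le I}F^*_{ji}. \]
Thus $U^*-D^*=d+\frac12$. Write $U^*=U^0+U^1$ and $D^*=D^0+D^1$, where
\[ U^0=\sum_{i\le I}q_i\,e^{-\sum_{j\le J}\sigma^*_{ji}},\qquad D^0=\sum_{j\le J}p_j\,e^{-\sum_{i\le I}\rho^*_{ji}}. \]
The terms $U^0,D^0$ count agents with no top option. The terms $U^1,D^1$ count agents who have one but prefer a lower option.

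\begin{definition}
A cut is \emph{critical} if $U^*+D^*=O(1)$ and $V=\Omega(1)$, where $V=U^1$ if $U^*>D^*$ and $V=D^1$ otherwise. A sequence of markets is \emph{noncritical} if no subsequence has a critical cut.
\end{definition}

\subparagraph*{Notation.}
Positive constants $c,C$ may change from line to line. We write $f\sim g$ for $f=(1+o(1))g$ and $f\asymp g$ for $f=\Theta(g)$. The symbols $o_P,O_P,\Theta_P$ denote bounds in probability. Products, maxima and inequalities of matrices are entrywise. Row $1$ is at the top and column $1$ is on the left.

It suffices to prove each claim along a further subsequence of any subsequence, so we assume freely that ratios converge in $[0,\infty]$. An estimate proved for every sequence chosen from a family holds uniformly over the family. Once $p$ and $q$ are given, the system is symmetric in men and women. We therefore use every lemma also with the sides exchanged.

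\section{Near-Solutions of the Poisson System}\label{sec:near}

Until Theorem~\ref{thm:main} we assume $|M|-|W|=o(n)$. We begin with a single agent. Call $h$ \emph{regular} for $r$ if $r_i\phi_i(r)\ge c$ for some $i\ge h$. Write $r\simeq r'$ if the total variation distance between $P_r$ and $P_{r'}$ tends to $0$. The proofs for this section are in Appendix~\ref{app:near}.

\begin{lemma}\label{lem:one}\
\begin{enumerate}[label=(\alph*),nosep]
\item If $r'\le r$, then $\phi_i(r')/\phi_i(r)$ is nondecreasing in $i$, and its logarithm is at least $\frac12\sum_{h\le i}(r_h-r'_h)\phi_h(r)$.
\item The total variation distance between $P_r$ and $P_{r'}$ is at most $\sum_i|r_i-r_i'|\phi_i(r)$.
\item If $h$ is regular or $h=1$, then $A_h(x)\le C(1+K_r(x))\phi_h(r)$ for all $x$, and $P_r[A_h(x)\ge c\,\phi_h(r)]\ge c$.
\item If $r\simeq r'$ and $h$ is regular, then $\phi_i(r')=\phi_i(r)+o(\phi_h(r))$ for all $i\ge h$.
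\item If $r_I\to\infty$, then
\[ 1-\sum_{i\le I}r_i\phi_i(r)=e^{-\sum_{i\le I}r_i}+(1+o(1))\,\phi_I(r)\sum_{i>I}r_i\alpha_i/\alpha_I. \]
\item Let $\gamma=\sum_i\alpha_ir_i$. If $\gamma/\alpha_1\to\infty$, then $r_i\phi_i(r)=r_i\alpha_i/\gamma+o(1)$ and $\phi_i(r)=\alpha_i/\gamma+o(\alpha_1/\gamma)$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{state} is a pair $z=(\sigma,\rho)$ of nonnegative matrices with entries $O(n)$, such that $\sigma_{ji}$ is nonincreasing in $i$ and $\rho_{ji}$ is nonincreasing in $j$. Write $\Phi=\Phi(\rho)$, $\Psi=\Psi(\sigma)$ and $F=\Phi\Psi$. A sequence of states is a \emph{near-solution} if
\[ \err(z)=\sum_{j,i}\big(|\rho-\Psi|\,\Phi+|\sigma-\Phi|\,\Psi\big)_{ji}=o(n). \]
A cell $(j,i)$ is \emph{live} if $F_{ji}=\Omega(n)$.
\end{definition}

In a near-solution, $\rho_{j\cdot}\simeq\Psi_{j\cdot}$ by Lemma~\ref{lem:one}(b). At a live cell, $\sigma\sim\Phi$ and $\rho\sim\Psi$.

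\begin{lemma}\label{lem:shape}
Every near-solution has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item The row sums of $F$ are $p_j+o(n)$ and its column sums are $q_i+o(n)$.
\item The matrix $F$ is totally positive of order two: $F_{ji}F_{j'i'}\ge F_{ji'}F_{j'i}$ for $j\le j'$ and $i\le i'$. The same holds for $\Phi$ and $\Psi$.
\item If $(j,i')$ and $(j',i)$ are live, with $j\le j'$ and $i\le i'$, then all cells of $[j,j']\times[i,i']$ are live.
\item If $d_{JI}=o(n)$, then $(J,I)$ is live.
\end{enumerate}
\end{lemma}

Call $(J,I)$ a \emph{corner} if no live cell has exactly one of the properties $j\le J$ and $i\le I$. A corner has $d_{JI}=o(n)$, so it is live in \emph{every} near-solution. The corners increase strictly in both coordinates, and the last is $(k,l)$. The \emph{block} of a corner consists of the live cells weakly above and to the left of it that are not in an earlier block. By (c), a live cell that is not a corner has a live neighbor below it or to its right. So every cell of a block is reached from its corner by moving up and left through live cells.

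\begin{lemma}\label{lem:join}
Let $z^t=(\sigma^t,\rho^t)$ be a bounded number of near-solutions. Their \emph{join} $(\bar\sigma,\Psi(\bar\sigma))$, where $\bar\sigma=\max_t\sigma^t$, is a near-solution. If $d_{JI}=o(n)$, then $\Psi(\bar\sigma)_{JI}\sim\min_t\rho^t_{JI}$. The symmetric statements hold for their \emph{meet} $(\Phi(\bar\rho),\bar\rho)$, where $\bar\rho=\max_t\rho^t$.
\end{lemma}

The next two results say that each corner controls its block.

\begin{lemma}\label{lem:compare}
Let $z,z'$ be near-solutions with $\sigma\le\sigma'$, $\rho=\Psi(\sigma)$ and $\rho'=\Psi(\sigma')$. Put $f=\Phi'/\Phi\ge1$ and $g=\rho/\rho'\ge1$. Then $f_{ji}$ is nondecreasing in $i$ and $g_{ji}$ is nondecreasing in $j$. Consider a block of $z$ with corner $(J,I)$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\sigma'_{JI}=O(\sigma_{JI})$, then the block has a cell with $f,g=O(1)$ in each of its rows and columns.
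\item If $\sigma'_{JI}\sim\sigma_{JI}$ or $\rho'_{JI}\sim\rho_{JI}$, then $f,g\to1$ on the block. Moreover, $\rho'_{j\cdot}\simeq\rho_{j\cdot}$ and $\sigma'_{\cdot i}\simeq\sigma_{\cdot i}$ for its rows and columns.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rigid}
Let $z,z'$ be near-solutions. If $\sigma'\asymp\sigma$ at every corner of $z$, then $\Phi'_{j1}\asymp\Phi_{j1}$ and $\Psi'_{1i}\asymp\Psi_{1i}$ for all $j,i$. If $\sigma'\sim\sigma$ at every corner of $z$, then
\[ \Phi'_{ji}=\Phi_{ji}+o(\Phi_{j1}),\qquad\Psi'_{ji}=\Psi_{ji}+o(\Psi_{1i}),\qquad F'_{ji}=F_{ji}+o(n), \]
and $\sigma'\sim\sigma$ and $\rho'\sim\rho$ at all live cells.
\end{proposition}

\section{Stable Matchings are Near-Solutions}\label{sec:typical}

To a matching we attach the state $\hat z=(\hat\sigma,\hat\rho)$ given by
\[ \hat\sigma_{ji}=\sum_{m\in M_j}A_i(x_m),\qquad\hat\rho_{ji}=\sum_{w\in W_i}B_j(y_w). \]
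Put $\hat\Phi=\Phi(\hat\rho)$, $\hat\Psi=\Psi(\hat\sigma)$ and $\hat K_j=K_{\hat\rho_{j\cdot}}$. Let $T_{ji}$ be the number of pairs in $M_j\times W_i$ with $X_{mw}\le x_m$, so that $|M_j|\,\overline R^M_j=\sum_iT_{ji}$. The following is proved in Appendix~\ref{app:count}.

\begin{proposition}\label{prop:typical}
Consider a market whose tier sizes are within $1$ of $p_j$ and $q_i$. With probability $1-o(1)$, all the numbers $\alpha_wX_{mw}$ and $\beta_mY_{wm}$ lie in $[n^{-3},3\ln n]$, and every stable matching has the following properties and their counterparts for women.
\begin{enumerate}[label=(\roman*),nosep]
\item $\err(\hat z)\le n^{2/3}$ and $N_{ji}=\hat\Phi_{ji}\hat\Psi_{ji}+o(n)$.
\item For all $j$ and $I$, at least $\frac12p_j\exp(-\sum_{i\le I}\hat\rho_{ji})-O(\ln^2n)$ men of $M_j$ have no wife in the first $I$ tiers.
\item $\hat K_j(x_m)\le\ln^2n$ for all $m\in M_j$.
\item For all $j$, $w$ and $x$,
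\begin{align*}
\#\{m\in M_j:x_m>x\}&=p_je^{-\hat K_j(x)}+O(n^{0.6}),\\
\#\{m\in M_j:x_m>x,\ X_{mw}>x\}&=p_je^{-\hat K_j(x)-\alpha_wx}+O(n^{0.6}).
\end{align*}
\item $T_{ji}=q_i\hat\Phi_{ji}+o(n\hat\Phi_{j1})$.
\end{enumerate}
\end{proposition}

We call such a realization \emph{typical}. By Proposition~\ref{prop:rigid}, it remains to locate $\hat\sigma$ at the corners of $z^*$ for the man-optimal matching.

\section{Rank Achieved by the Men and the Women}\label{sec:rank}

\subsection{Deferred acceptance with Poisson clocks}

For each $j$ and $w$, let $\Pi_{jw}$ be an independent Poisson process of rate $1$ on $[0,\infty)$, whose points carry independent marks drawn from $B_j$. Run DA with one free man active at a time. While $m\in M_j$ is active, his own clock advances at speed $1$. For each $w$ to whom he has not yet proposed, a pointer $L_{jw}$ advances at speed $\alpha_w$. When $L_{jw}$ reaches a point of $\Pi_{jw}$, he proposes to $w$. We set $X_{mw}$ equal to his clock and $Y_{wm}$ equal to the mark. The remaining values are drawn at the end from their conditional law.

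By memorylessness, this generates the market correctly. The final position of the pointer, which we call the \emph{exposure}, is
\[ L_{jw}=\alpha_w\sum_{m\in M_j}\min\{x_m,X_{mw}\}. \]

\begin{lemma}\label{lem:exposure}
In a typical realization, the following hold for all $w\in W_i$.
\begin{enumerate}[label=(\alph*),nosep]
\item $L_{jw}\le\hat\sigma_{ji}+n^{3/4}/\hat\Psi_{ji}$. If $i$ is regular for $\hat\rho_{j\cdot}$, then also $L_{jw}\le(1+o(1))\hat\Phi_{ji}$.
\item If $r\ge\hat\rho_{j\cdot}$ has entries $O(n)$ and $h\le i$ is regular for $r$, then
\[ L_{jw}>(1-n^{-1/3})\,(\alpha_i/\alpha_h)\,p_j\phi_h(r). \]
\end{enumerate}
\end{lemma}
\begin{proof}
The exposure is the integral of the second count in (iv) against $\alpha_i\,dx$. We use the inequality $u\le(1+u)(1-e^{-u})$.

For (a), let $x^\dagger=\sup\{x:\hat K_j(x)\le\ln^2n\}$. The count vanishes beyond $\min\{x^\dagger,3\ln n/\alpha_i\}$, so
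\[ L_{jw}\le\hat\Phi_{ji}+O(n^{0.6}\ln n)\,A_i(x^\dagger). \]
Lemma~\ref{lem:one}(c) now gives the second claim. For the first, $A_i(x^\dagger)\le\min\{1,\ln^2n/\hat\rho_{ji}\}$, and $\hat\Psi_{ji}\le2\hat\rho_{ji}+O(\ln^2n)$ by the women's version of~\eqref{eq:approx}. Hence $A_i(x^\dagger)\hat\Psi_{ji}=O(\ln^2n)$, and (i) gives the claim.

For (b), integrate only up to the point $x_1$ where $K_r(x_1)+\alpha_hx_1=3\ln n$. This gives
\[ L_{jw}\ge(\alpha_i/\alpha_h)\big(p_j\phi_h(r)-p_jn^{-3}-O(n^{0.6})\,\alpha_hx_1\big). \]
Regularity gives $\phi_h(r)\ge c/n$. It also gives $\alpha_hx_1\le(1+3\ln n)A_h(x_1)=O(\ln^2n)\,\phi_h(r)$.
\end{proof}

Fix a cut $(J,I)$ and a deterministic matrix $s$. For $w\in W_i$, look at the points of $\Pi_{jw}\cap[0,s_{ji}]$ for all $j$. Call $w$ \emph{secured} if there is such a point and the smallest mark comes from a tier $j\le J$. Women are secured independently, with probabilities $\sum_{j\le J}s_{ji}\psi_j(s_{\cdot i})$.

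\begin{lemma}\label{lem:secured}
Say that $w\in W_i$ \emph{obeys} $s$ if $L_{jw}\le s_{ji}$ for all $j>J$, and $L_{jw}>s_{ji}$ for all $j\le J$ with $s_{ji}>0$. A secured woman who obeys $s$ marries a top man. If $d_{JI}\ge0$, $s_{JI}>0$ and all top women obey $s$, then some top woman is not secured.
\end{lemma}
\begin{proof}
Once her pointers for the tiers $j\le J$ have reached $s$, a secured woman who obeys $s$ holds a top man for the rest of DA. This proves the first claim.

Suppose all top women are secured. Consider the first time at which all their pointers for the tiers $j\le J$ have reached $s$. At that time one pointer is exactly at its positive threshold. From then on every top woman holds a top man. Since $d_{JI}\ge0$, no top man is ever free again. So that pointer never moves again, and its owner does not obey $s$.
\end{proof}

\subsection{The man-optimal matching at a corner}

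Suppose $\hat\sigma$ exceeds $\sigma^*$ at a corner but not at the later corners. Then fewer top women than predicted marry below the cut, and more top men do. The difference of these two numbers must equal $d$, which gives a contradiction when they are large. When they are small, we also use Lemma~\ref{lem:secured}. Appendix~\ref{app:upper} carries this out.

\begin{proposition}\label{prop:upper}
Consider a market whose tier sizes are within $1$ of $p_j$ and $q_i$. Let $(J,I)$ be a corner of $z^*$. Suppose that $U^*-D^*=d+\frac12$ at this corner and all later ones, with $d$ computed in the given market. Then the man-optimal matching has $\hat\sigma_{JI}=O_P(\sigma^*_{JI})$. In the noncritical case, $\hat\sigma_{JI}\le(1+o_P(1))\sigma^*_{JI}$.
\end{proposition}

The lower bound follows from this by symmetry. Its first step is a standard alternating-path argument on the entry of an agent (see~\cite[Chapter 2]{RS90}).

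\begin{proposition}\label{prop:corner}
In the original market, the man-optimal matching has $\hat\sigma_{JI}=\Theta_P(\sigma^*_{JI})$ at every corner of $z^*$. In the noncritical case, $\hat\sigma_{JI}=(1+o_P(1))\sigma^*_{JI}$.
\end{proposition}
\begin{proof}
Fix $m\in M_J$. Let $\mu$ be the man-optimal matching. Let $\mu'$ be the woman-optimal matching of the market without $m$, and mark its quantities by primes.

We claim that the wife of $m$, if he has one, prefers him to her outcome in $\mu'$. Otherwise she prefers her $\mu'$-husband. By stability of $\mu$, he has a $\mu$-wife whom he prefers. By stability of $\mu'$, that woman has a $\mu'$-husband whom she prefers, and so on. The alternating path from $m$ would never end, which is impossible. Note also that $\mu'$ is independent of all values involving $m$.

At $(J,I)$ and all later corners, the market without $m$ has $-d-1$ more top men than top women, and $D^*-U^*=(-d-1)+\frac12$. So Proposition~\ref{prop:upper} applies to $\mu'$ with the sides exchanged, and $\hat\rho'_{JI}=O_P(\rho^*_{JI})$. For any $\theta\to0$, the claim gives
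\[ \P\big[\mu(m)\in W_I,\ A_I(x_m)\le\theta/\rho^*_{JI}\big]\le\E\min\{1,\theta\hat\rho'_{JI}/\rho^*_{JI}\}\to0. \]
Since the corner is live, $N_{JI}\ge cn$ with high probability. Hence $\hat\sigma_{JI}\ge cn\theta/\rho^*_{JI}\ge c\theta\sigma^*_{JI}$ with high probability. As $\theta\to0$ was arbitrary, the first statement follows.

In the noncritical case, $\hat\rho'_{JI}\le(1+o_P(1))\rho^*_{JI}$. Put $K^*=K_{\rho^*_{J\cdot}}$. Lemma~\ref{lem:compare}(b), applied to $z^*$ and its meet with $\hat z'$, gives $e^{-\hat K'_J}\ge e^{-K^*}-o_P(1)$ uniformly. Where $K^*(x)$ is bounded, (iv) then gives $\hat\sigma'_{Ji}\ge cnA_i(x)$. So the women's version of (iii) gives $A_w(x)B_J(y'_w)=O(\ln^2n/n)$ for all $w$. Therefore, uniformly in $x$,
\[ \P[x_m>x]\ge\E\prod_w\big(1-A_w(x)B_J(y'_w)\big)\ge e^{-K^*(x)}-o(1). \]
Fix $\eta>0$, and let $\xi$ be the average over $M_J$ of $\min\{C,\,A_I(x_m)/\phi_I(\rho^*_{J\cdot})\}$. For large $C$, the last bound and Lemma~\ref{lem:one}(c) give $\E\xi\ge1-\eta-o(1)$. Also, $\xi$ is bounded and $\xi\le\hat\sigma_{JI}/\sigma^*_{JI}\le1+o_P(1)$. Thus $\E(1-\hat\sigma_{JI}/\sigma^*_{JI})_+\le\E(1-\xi)_+\le\eta+o(1)$.
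\end{proof}

\subsection{The average ranks}

\begin{theorem}\label{thm:main}
In any sequence of tiered markets, with arbitrary scores and imbalance, the man-optimal stable matching satisfies
\[ \overline R^M_j=\Theta_P(R^M_j),\qquad\overline R^W_i=\Theta_P(R^W_i) \]
for all $j,i$. If the sequence is noncritical, then
\[ \overline R^M_j=(1+o_P(1))R^M_j,\qquad\overline R^W_i=(1+o_P(1))R^W_i,\qquad N_{ji}=F^*_{ji}+o_P(n). \]
\end{theorem}
\begin{proof}
If $|M|-|W|=o(n)$, Proposition~\ref{prop:corner} lets us apply Proposition~\ref{prop:rigid} to $z^*$ and $\hat z$. Parts (i) and (v) of Proposition~\ref{prop:typical} then give the theorem. They also estimate the contribution of each opposite tier to a rank separately.

Suppose next that $|W|-|M|\ge cn$. Balance the market by adding a last tier of men with a very small score. For fixed $n$, as this score tends to $0$, the probability that every woman ranks the new men last tends to $1$. On that event the matching among the original agents is unchanged. The first $k$ rows of the new solution tend to $z^*$, since any limit point solves~\eqref{eq:system}. Choose the score so small that their relative error is at most $n^{-5}$.

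The quantities attached to the old cuts then change by $o(1)$. Among the new cuts, $(k+1,l)$ has $U^1=D^1=0$, and the others have $|d|\ge cn$. So noncriticality is preserved. Apply the balanced case and sum the contributions of the original tiers. If $|M|-|W|\ge cn$, add women instead.
\end{proof}

\section{Proportional Ranks and the Distribution of Match Types}\label{sec:balanced}

In this section $|M|=|W|=n$, $|M_j|=\delta_jn$ and $|W_i|=\epsilon_in$. Recall that $a=\alpha_1/\alpha_l$ and $b=\beta_1/\beta_k$. Proofs omitted here are in Appendix~\ref{app:balanced}.

\begin{lemma}\label{lem:balanced}
We have $\sum_j\sigma^*_{jl}=\ln n+O(1)$, $\sigma^*_{kl}\asymp\ln n$ and $\rho^*_{kl}\asymp n/\ln n$. A critical cut must have $J<k$, $I<l$, $d_{JI}=O(1)$, $\beta_J/\beta_{J+1}=\Omega(n)$ and $\alpha_I/\alpha_{I+1}=\Omega(n)$.
\end{lemma}
\begin{proof}
Let $S=\sum_j\sigma^*_{jl}$. At the cut $(k,l)$ we have $U^1=D^1=0$ and $ne^{-S}\asymp U^0=D^0+\frac12$. So $S\le\ln n+O(1)$. Since $(k,l)$ is live, $\rho^*_{kl}\ge cn/\ln n$. Then $D^0\to0$ and $S=\ln n+O(1)$. Also $\sigma^*_{jl}\le n/\rho^*_{kl}=O(\sigma^*_{kl})$, so $\sigma^*_{kl}\asymp S$.

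A critical cut differs from $(k,l)$ and has $d=O(1)$. Thus $J<k$, $I<l$, and $(J,I)$ is live. Since $B_{J+1}\ge(\beta_{J+1}/\beta_J)B_J$ and $\sigma^*_{J+1,I}\ge c\sigma^*_{JI}$, we get $U^*\ge F^*_{J+1,I}\ge cn\beta_{J+1}/\beta_J$. The bound for the women's scores is symmetric.
\end{proof}

In particular, for fixed generic tier proportions, Theorem~\ref{thm:main} gives the leading constants for all scores.

\subsection{When rank is inversely proportional to popularity}

The formulas~\eqref{eq:old} arise by replacing $\phi$ and $\psi$ with the approximations in Lemma~\ref{lem:one}(f). They fail as soon as one of these approximations does.

\begin{theorem}\label{thm:threshold}
If $a=o(n/\ln n)$ and $b=o(\ln n)$, then all average ranks equal $1+o_P(1)$ times the values in~\eqref{eq:old}, and $N_{ji}=\delta_j\epsilon_in+o_P(n)$. Conversely, if the formula for men in~\eqref{eq:old} holds in this sense for every tier, then $a=o(n/\ln n)$ and $b=o(\ln n)$.
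\end{theorem}

\subsection{The distribution of match types}

By Lemma~\ref{lem:shape}(b), any sorting that occurs is positive. The next theorem says when it occurs.

\begin{theorem}\label{thm:sorting}
We have $N_{ji}=\delta_j\epsilon_in+o_P(n)$ for all $j,i$ if and only if
\[ \min\Big\{a-1,\ b-1,\ \frac{a\ln n}{n}+\frac{b}{\ln n}\Big\}\to0. \]
\end{theorem}

\begin{theorem}\label{thm:conj}
Let each side have two tiers of size $n/2$. Let $a$ be fixed and $b/\ln n\to\infty$. Then $2N_{11}/n$ tends in probability to the root $x\in(0,1)$ of $x^a+x=1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:balanced}, the markets are noncritical and $\sigma^*_{2i}\le a\sigma^*_{22}=O(\ln n)$. With $Z_j$ Poisson of mean $\sigma^*_{ji}$,
\[ \frac{2F^*_{1i}}{n}=\E\Big[\frac{bZ_1}{bZ_1+Z_2};\,Z_1>0\Big]=1-e^{-\sigma^*_{1i}}-O(\ln n/b). \]
The first row of $F^*$ sums to $n/2+o(n)$, so $e^{-\sigma^*_{11}}+e^{-\sigma^*_{12}}\to1$. Since $\rho^*_{12}\ge\rho^*_{22}\to\infty$, Lemma~\ref{lem:one}(f) gives $\sigma^*_{11}\sim a\sigma^*_{12}$. Hence $e^{-\sigma^*_{12}}\to x$ and $2F^*_{11}/n\to1-x^a=x$.
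\end{proof}

\subsection{A market in which ranks do not concentrate}

In the following market, the top men keep displacing one another until the last top woman gives up a bottom man. The time at which this happens remains random in the limit.

\begin{theorem}\label{thm:frechet}
Let each side have two tiers of size $n/2$, with $\bm\alpha=(n^{10},1)$ and $\bm\beta=(n^{3/2},1)$. Then for every $t>0$,
\[ \P\big[\,\overline R^M_1\le t\sqrt n\,\big]\to e^{-1/(4t)}. \]
\end{theorem}

\section{Summary}

The Poisson system with half a man removed gives the order of all average ranks in a tiered market, whatever the scores and the imbalance. Away from critical cuts it also gives the leading constants and the match types. In balanced markets it identifies the exact range in which the formulas of~\cite{ABSTZ21} hold.

We have computed the limit law in only one critical market, and the general law remains open. Our proofs also use that the tiers are bounded in number and linear in size. It would be interesting to treat small tiers and individual scores without bounding their ratios.

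\appendix

\section{Proofs for near-solutions}\label{app:near}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Write $K=K_r$, $K'=K_{r'}$ and $\phi_i=\phi_i(r)$. Let $\nu_i=e^{-K}dA_i/\phi_i$. These probability measures increase with $i$ in the likelihood ratio order.

(a) We have $\phi_i(r')/\phi_i=\int e^{K-K'}d\nu_i$, and the integrand is nondecreasing. This gives the monotonicity. Under $\nu_h$, the variable $A_h(x)$ has density at most $1/\phi_h$. So $\int A_h\,d\nu_i\ge\int A_h\,d\nu_h\ge\phi_h/2$ for $h\le i$. Now apply Jensen's inequality.

(b) The likelihood ratio $L$ of $P_{r'}$ to $P_r$ is $(r_i'/r_i)e^{K-K'}$ on tier $i$, and $e^{K-K'}$ at $x=\infty$. Thus $(1-L)_+\le(1-r'_i/r_i)_++(K'-K)_+$, where the first term is absent at $\infty$. Under $P_r$, the two terms have means at most $\sum_i(r_i-r_i')_+\phi_i$ and $\sum_i(r_i'-r_i)_+\phi_i$.

(c) Suppose $r_i\phi_i\ge c_0$ with $i\ge h$, and choose $x_0$ with $r_iA_i(x_0)=c_0/2$. The value exceeds $x_0$ with probability at least $c_0/2$, so $A_h(x_0)\le2\phi_h/c_0$. Since $A_h$ is a concave function of $A_i$, for $x\ge x_0$ we have
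\[ A_h(x)/A_h(x_0)\le A_i(x)/A_i(x_0)\le2K(x)/c_0. \]
This proves the first bound for regular $h$. For $h=1$, use $K\ge(\gamma/\alpha_1)A_1$ and $\phi_1\ge\alpha_1/(\alpha_1+\gamma)$, with $\gamma$ as in (f). Under $P_r$, the variable $K(x)$ is dominated by a standard exponential. So $A_h(x)$ has second moment $O(\phi_h^2)$, and the Paley--Zygmund inequality gives the second bound.

(d) The index $h$ is regular for both vectors. Couple the two values to agree with probability $1-o(1)$. Since $A_i\le A_h$, the second moment bound and Cauchy--Schwarz give $\phi_i(r')-\phi_i=o(\phi_h+\phi_h(r'))$. The case $i=h$ shows that $\phi_h(r')\sim\phi_h$.

(e) Let $\Gamma=\sum_{i\le I}\alpha_iZ_i$ and $\Gamma'=\sum_{i>I}\alpha_iZ_i$. By Poisson size-biasing, the left side equals
\[ \P[\Gamma=0]+\E\Big[\frac{\Gamma'}{\Gamma+\Gamma'};\Gamma>0\Big]=\P[\Gamma=0]+\sum_{i>I}r_i\alpha_i\,\E\Big[\frac{\mathbf 1\{\Gamma>0\}}{\alpha_i+\Gamma+\Gamma'}\Big]. \]
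Compare the last expectation with $\phi_I/\alpha_I=\E[1/(\alpha_I+\Gamma+\Gamma')]$. Condition on all $Z_h$ with $h\ne I$, and let $y=\sum_{h\ne I}\alpha_hZ_h$. When $Z_I\ge r_I/2$, the two integrands have ratio $1+O(1/r_I)$. The opposite event has probability at most $e^{-r_I/8}$, and both integrands are at most $2/(\alpha_I+y)$. Its contribution is negligible, because the second conditional expectation is at least $1/((1+r_I)(\alpha_I+y))$.

(f) Jensen's inequality gives $\phi_i\ge\alpha_i/(\alpha_i+\gamma)$. With $\sum_ir_i\phi_i\le1$, this gives the first claim. For the second, note that for fixed $\eta>0$,
\[ \P\Big[\sum_h\alpha_hZ_h\le(1-\eta)\gamma\Big]\le e^{-\eta^2\gamma/(2\alpha_1)}=o(\alpha_1/\gamma).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
(a) Put $u_j=p_je^{-\sum_i\rho_{ji}}$ and $v_i=q_ie^{-\sum_j\sigma_{ji}}$. The row and column sums are $p_j-u_j+o(n)$ and $q_i-v_i+o(n)$. So $\sum u_j-\sum v_i=o(n)$. Also $u_jv_i\le\Phi_{ji}\Psi_{ji}=O(n)$ for all $j,i$. Hence all $u_j$ and $v_i$ are $o(n)$.

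(b) The rows of $\rho$ are ordered, and so are the columns of $\sigma$. Apply Lemma~\ref{lem:one}(a) to $\Phi$ and $\Psi$, and multiply.

(c) By (b), the live cells are closed under coordinatewise minimum and maximum. By (a), they meet every row and column. Suppose $(j,i_1)$ and $(j,i_3)$ are live and $i_1<i_2<i_3$. Take a live cell in column $i_2$. Its maximum with $(j,i_1)$ or its minimum with $(j,i_3)$ is $(j,i_2)$. So the live cells of each row form an interval, and likewise for columns. The claim follows.

(d) The first $J$ rows have more mass than the first $I-1$ columns, by $\Omega(n)$. So some live cell has $j\le J$ and $i\ge I$. Similarly, some live cell has $j\ge J$ and $i\le I$. Apply (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
First take a single near-solution. Since $\Psi_{j\cdot}\simeq\rho_{j\cdot}$, we have $\Psi\cdot\Phi(\Psi)=\rho\Phi+o(n)=\sigma\Psi+o(n)$. So $(\sigma,\Psi)$ is a near-solution with the same $F$ up to $o(n)$.

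We may therefore assume $\rho^t=\Psi(\sigma^t)$. Let $\underline\rho=\min_t\rho^t$. In each cell, using a $t$ that attains $\bar\sigma$, we get
\[ \bar\sigma\,\Psi(\bar\sigma)\le\bar\sigma\,\underline\rho\le\Phi(\underline\rho)\,\underline\rho+o(n). \]
The left side sums to at least $\sum q_i-o(n)$, and the right side to at most $\sum p_j+o(n)$. So the three products agree up to $o(n)$. Since $\Psi(\bar\sigma)\le\underline\rho$, the product $\Phi(\underline\rho)\Psi(\bar\sigma)$ also agrees with them. Thus $(\bar\sigma,\underline\rho)$ is a near-solution. Apply the first paragraph and Lemma~\ref{lem:shape}(d) to it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
The monotonicity is Lemma~\ref{lem:one}(a). Note that $F'=Ff/g$.

(a) Call a cell \emph{good} if it is live for both states and has $f,g=O(1)$. The corner is good. Let $(j,i)$ be good. If $(j,i-1)$ is live for $z'$, then it is good, since $f$ is bounded there. If $(j-1,i)$ is live for $z$, then it is good, since $g$ is bounded there.

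Suppose neither holds. By Lemma~\ref{lem:shape}(c), in $z'$ the first $i-1$ columns receive all but $o(n)$ of their mass from the first $j-1$ rows. In $z$, the first $j-1$ rows send all but $o(n)$ of their mass to the first $i-1$ columns. The two total masses therefore agree up to $o(n)$, and $(j-1,i-1)$ is $(0,0)$ or a corner of $z$. So a path of good cells crosses the whole block.

(b) Suppose $f\to1$ at a live cell $(j,i)$ of $z$. Lemma~\ref{lem:one}(a) gives $(\rho-\rho')_{jh}\Phi_{jh}=o(n)$ for $h\le i$. So $g\to1$ at that cell and at the live cells to its left.

Suppose instead that $g\to1$ at a live cell $(j,i)$. For $h\le j$, monotonicity gives $g_{hi}\to1$, and Lemma~\ref{lem:one}(a) gives $(\sigma'-\sigma)_{hi}\rho'_{hi}=o(n)$. So $F'\sim F$, and hence $f\to1$, at that cell and at the live cells above it.

Starting from the corner, these two steps give $f,g\to1$ on the block. The block then carries all but $o(n)$ of the mass of its rows and columns in both states. Hence $\sum_i(\rho-\rho')_{ji}\Phi_{ji}$ and $\sum_j(\sigma'-\sigma)_{ji}\rho'_{ji}$ are $o(n)$ there. Apply Lemma~\ref{lem:one}(b).
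\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $\bar z$ be the join of $z$ and $z'$, so that $\Phi(\Psi')\le\bar\Phi$ and $\Psi'\ge\bar\Psi$. Apply Lemma~\ref{lem:compare} to $(\sigma,\Psi)$ and $\bar z$. In any near-solution, replacing $\rho$ by $\Psi$ changes $\Phi_{ji}$ by $o(\Phi_{j1})$, by Lemma~\ref{lem:one}(d).

In the first case we obtain $\Phi'_{j1}=O(\Phi_{j1})$ and $\Psi_{1i}=O(\Psi'_{1i})$. In the second case, Lemma~\ref{lem:one}(d) gives $\Phi'_{ji}\le\Phi_{ji}+o(\Phi_{j1})$ and $\Psi'_{ji}\ge\Psi_{ji}-o(\Psi_{1i})$. Also $\Psi'\ge(1-o(1))\Psi$ at the live cells of $z$.

The meet gives the same statements with $\Phi$ and $\Psi$ exchanged. In the second case, both factors of $F'$ are thus at least $1-o(1)$ times those of $F$ at the live cells. Since $F$ and $F'$ have the same total up to $o(n)$, the remaining claims follow.
\end{proof}

\section{Counting stable matchings}\label{app:count}

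\begin{proof}[Proof of Proposition~\ref{prop:typical}]
The range of the values follows from a union bound. From now on we count only stable matchings whose matched pairs have values in that range. Each $\hat\sigma_{ji}$ is then within a factor $n^{O(1)}$ of one of the numbers $\min\{1,\alpha_i/\alpha_h\}$, and similarly for $\hat\rho$. Round $\hat\sigma$ and $\hat\rho$ down to powers of $1+n^{-3}$, obtaining $\sigma$ and $\rho$. There are only $n^{O(1)}$ possible triples $(N,\sigma,\rho)$. Fix one, and put
\[ t=\sigma\rho,\qquad H_{ji}=t_{ji}-N_{ji}+N_{ji}\ln(N_{ji}/t_{ji})\ge\big(\sqrt{t_{ji}}-\sqrt{N_{ji}}\big)^2. \]
Products without an index range over the cells.

\emph{The density of a stable matching.}
A matching $\mu$ is stable with values $(x,y)$ with density
\[ \prod_{(m,w)\notin\mu}\big(1-A_w(x_m)B_m(y_w)\big)\le e^{-\sum_{j,i}\hat\sigma_{ji}\hat\rho_{ji}}\prod_{(m,w)\in\mu}e^{A_w(x_m)B_m(y_w)} \]
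with respect to $\prod_{(m,w)\in\mu}dA_w(x_m)\,dB_m(y_w)$.

Let the \emph{men's data} list the value of each man and the tier of his wife, and define the women's data likewise. Given both, $\mu$ is specified by one bijection per cell. In a cell with $N\ge1$ pairs, put $u_m=A_i(x_m)$ and $v_w=B_j(y_w)$, and let $\bar v$ be the mean of the $v_w$. For a uniform bijection $\pi$, expanding the product and using Maclaurin's inequality gives
\[ \E\prod_me^{u_mv_{\pi(m)}}\le\E\prod_m(1+2u_mv_{\pi(m)})\le\prod_m(1+2u_m\bar v)\le Ce^{2t/N}. \]
The left side is also at most $e^N$. Moreover, $\min\{N,2t/N\}\le8+H/2$. This is clear for $t\le4N$. For $t>4N$, we have $H\ge t/4$, and the minimum is at most $\sqrt{2t}\le4+t/8$. So the sum of the densities over all bijections is at most $C\prod N!\,e^{-t+H/2}$.

\emph{Change of measure.}
Let $\omega$ be the reference measure on the men's data: a man has measure $dA_i$ on tier $i$ and mass $1$ on being unmatched. For a matrix $r$, let $\mathbf P_r$ be the law under which the men are independent, with law $P_{r_{j\cdot}}$ in tier $j$. Its density with respect to $\omega$ is $\prod r^Ne^{-r\hat\sigma}$.

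Let $\mathcal X$ be any set of men's data that are consistent with $(N,\sigma)$. Taking $r=N/\sigma$, and then $r=\rho$, gives
\[ \omega(\mathcal X)\le C\prod(e\sigma/N)^N\cdot\min\Big\{1,\ \mathbf P_\rho(\mathcal X)\prod e^{H}\Big\}. \]
Here a factor with exponent $0$ equals $1$. In the same way, the consistent women's data have measure at most $C\prod(e\rho/N)^N$. Stirling's formula gives $N!\,(e^2t/N^2)^Ne^{-t}\le e\sqrt{N+1}\,e^{-H}$. So the expected number of stable matchings with this triple and with men's data in $\mathcal X$ is at most
\begin{equation}\label{eq:count}
n^{O(1)}\min\Big\{\prod e^{-H/2},\ \mathbf P_\rho(\mathcal X)\prod e^{H/2}\Big\}\le n^{O(1)}\,\mathbf P_\rho(\mathcal X)^{1/2}.
\end{equation}

\emph{Properties of the values.}
By~\eqref{eq:count}, with high probability every stable matching has $H_{ji}\le\ln^2n$. We may also exclude, for each $\rho$, any event of $\mathbf P_\rho$-probability $e^{-\Omega(\ln^2n)}$. The rounding changes all the means below by negligible amounts. Write $u\approx v$ for $|\sqrt u-\sqrt v|=O(\ln n)$. Chernoff bounds under $\mathbf P_\rho$ give
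\begin{equation}\label{eq:approx}
N\approx\hat\sigma\hat\rho,\qquad N\approx\hat\rho\,\hat\Phi,\qquad\hat\sigma\approx\hat\Phi.
\end{equation}
They also give (ii) and the first line of (iv), where monotonicity lets us check only $O(n)$ values of $x$. The exponential tail of $K_r(x)$ gives (iii). The women's versions hold by symmetry.

For (i), if $\hat\Phi_{ji}\le\ln^3n$, then $\hat\rho\approx\hat\Psi$ gives $|\hat\rho-\hat\Psi|_{ji}\hat\Phi_{ji}=O(\sqrt n\ln^4n)$. Otherwise $\hat\Phi_{ji}\le2\hat\sigma_{ji}$, and the same bound follows from $\hat\sigma\hat\rho\approx N\approx\hat\sigma\hat\Psi$. The other half of $\err(\hat z)$ is symmetric.

\emph{Properties of the other pairs.}
Condition on a given $\mu$ being stable, with values that have the properties just proved. The pairs outside $\mu$ are independent, each conditioned not to block. By~\eqref{eq:count}, the expected number of stable matchings that we count is $n^{O(1)}$. So we may exclude events of conditional probability $e^{-\Omega(\ln^2n)}$.

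Write $A=A_w(x_m)$ and $B=B_m(y_w)$. The conditioning changes the law of a pair by $AB$ in total variation. For fixed $w$, these changes sum to at most $\ln^2n$, by the women's version of (iii). Chernoff bounds now give the second line of (iv).

For (v), a pair outside $\mu$ has $X_{mw}<x_m$ with conditional probability
\[ \frac{A(1-B)}{1-AB}=A-AB+O(A^2B). \]
Let $x^\dagger=\sup\{x:\hat K_j(x)\le\ln^2n\}$. By Lemma~\ref{lem:one}(c), $A\le A_1(x^\dagger)=O(\hat\Phi_{j1}\ln^2n/n)$. So the conditional mean of $T_{ji}$ is
\[ N_{ji}+|W_i|\hat\sigma_{ji}-\hat\sigma_{ji}\hat\rho_{ji}+O(\hat\Phi_{j1}\ln^2n). \]
The first and third terms cancel up to $o(n)$, and $\hat\Phi_{j1}\ge p_j/(1+\sum_i\hat\rho_{ji})\ge c$. Integrating the first line of (iv) against $dA_i$ up to $x^\dagger$ gives $\hat\sigma_{ji}=\hat\Phi_{ji}+o(\hat\Phi_{j1})$. A last Chernoff bound gives (v).
\end{proof}

\section{The upper bound at a corner}\label{app:upper}

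\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use induction from the last corner to the first, and prove the two statements together. In the \emph{order case}, $\kappa\ge1$ is a constant and $\lambda\to\infty$. In the \emph{sharp case}, the markets are noncritical, $\kappa\ge1$ tends to $1$, and $\lambda>1$ is a constant. We may enlarge $\kappa$ as long as it keeps its form.

Let $\cE$ be the event that the realization is typical, $\hat\sigma\le\kappa\sigma^*$ at all later corners, and $\hat\sigma_{JI}\ge\lambda\sigma^*_{JI}$. It suffices to prove $\P[\cE]\to0$ for all such $\kappa$ and $\lambda$. We may assume that $\cE$ is nonempty. At the last corner, all sums over $j>J$ or $i>I$ are empty.

\medskip\noindent\textbf{Step 1: the predicted crossings.}
Put $S=\sum_{j\le J}\sigma^*_{jI}$ and $S'=\sum_{i\le I}\rho^*_{Ji}$. Then $U^0\asymp ne^{-S}$ and $D^0\asymp ne^{-S'}$. Both are $o(n)$ at a corner, so $S,S'\to\infty$. The terms satisfy $\sigma^*_{jI}\le F^*_{jI}/\rho^*_{JI}$ and $\rho^*_{Ji}\le F^*_{Ji}/\sigma^*_{JI}$, with equality at the corner. Hence $\sigma^*_{JI}\asymp S$ and $\rho^*_{JI}\asymp S'$. Lemma~\ref{lem:one}(e) gives
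\[
U^1\sim\sum_{i\le I}\rho^*_{Ji}h_i,\quad h_i=\sum_{j>J}\frac{\beta_j}{\beta_J}\sigma^*_{ji};\qquad
D^1\sim\sum_{j\le J}\sigma^*_{jI}h'_j,\quad h'_j=\sum_{i>I}\frac{\alpha_i}{\alpha_I}\rho^*_{ji}.
\]
By total positivity, $h_i/\sigma^*_{Ji}\le\tau:=h_I/\sigma^*_{JI}$ and $h'_j/\rho^*_{jI}\le h'_J/\rho^*_{JI}$. So in each of the four sums for $S,S',U^1,D^1$, the corner term is a constant fraction of the total, and the cells that are not live are negligible. In particular, $U^1\asymp n\tau$.

\medskip\noindent\textbf{Step 2: deterministic bounds on the state.}
Let $\mathcal Z$ be the closure of the set of states $\hat z$ that occur on $\cE$. It is compact, and its members have error at most $n^{2/3}$. Let $\rho^-$ be the entrywise maximum of $\rho$ over $\mathcal Z$, and put $\sigma^-=\Phi(\rho^-)$. Let $\sigma^+$ be the entrywise maximum of $\sigma$ over $\mathcal Z\cup\{z^*\}$, and put $\rho^+=\Psi(\sigma^+)$. At most $kl$ states are needed to attain each maximum. By Lemma~\ref{lem:join}, $z^-$ and $z^+$ are deterministic near-solutions, and $\sigma^-_{JI}\ge(1-o(1))\lambda\sigma^*_{JI}$.

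Let $z^\circ$ be the meet of $z^-$ and $z^*$. It has $\sigma^\circ_{JI}\sim\sigma^*_{JI}$, so Lemma~\ref{lem:compare}(b) applies to $z^*$ and $z^\circ$ with the sides exchanged. Every cell of the block is therefore live for $z^\circ$ and has $\sigma^\circ\sim\sigma^*$. For all $i\le I$, we also get $\sigma^\circ_{Ji}\sim\sigma^*_{Ji}$ and $\rho^\circ_{Ji}\sigma^\circ_{Ji}=F^*_{Ji}+o(n)$. Since $\sigma^-\ge\sigma^\circ$ and $\rho^-\le\rho^\circ$, this gives the first two bounds in
\begin{equation}\label{eq:minus}
\sigma^-_{Ji}\ge(1-o(1))\sigma^*_{Ji},\qquad\rho^-_{Ji}\le\rho^*_{Ji}+o(n/\sigma^*_{Ji}),\qquad\rho^-_{JI}\le(1-c)\rho^*_{JI}.
\end{equation}
If the third bound failed, the join of $z^-$ and $z^*$ would have $\rho_{JI}\sim\rho^*_{JI}$. Lemma~\ref{lem:compare}(b) would then give it $\sigma_{JI}\sim\sigma^*_{JI}$, contrary to the bound on $\sigma^-_{JI}$.

Applying Lemma~\ref{lem:compare} to $z^*$ and $z^+$ in the later blocks gives
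\begin{equation}\label{eq:plus}
\Phi(\rho^+)_{ji}\le\kappa\sigma^*_{ji}\quad(j>J,\ i\le I),\qquad\rho^+_{ji}\ge\rho^*_{ji}/\kappa\quad(j\le J,\ i>I).
\end{equation}
By Lemma~\ref{lem:shape}(c,d), in every near-solution each $i\le I$ is regular for each row $j\ge J$. Likewise, each $j\le J$ is regular for each column $i\ge I$. So on $\cE$, for $j>J$ and $i\le I$,
\begin{equation}\label{eq:lowrows}
\hat\Phi_{ji}\sim\Phi(\hat\Psi)_{ji}\le\kappa\sigma^*_{ji},\qquad\hat\Phi_{ji}/\hat\Phi_{jI}\le\sigma^-_{Ji}/\sigma^-_{JI}.
\end{equation}
The first bound uses Lemma~\ref{lem:one}(d). The second uses Lemma~\ref{lem:one}(a) and $\hat\rho_{j\cdot}\le\rho^-_{J\cdot}$.

\medskip\noindent\textbf{Step 3: thresholds.}
For $j\le J$ and $i\le I$, let $t_{ji}$ be the maximum of $p_j\phi_i(r)$ over those $r\in\{\rho^-_{j\cdot},\rho^\circ_{j\cdot}\}$ for which $i$ is regular. Put $t_{ji}=0$ if there is no such $r$. Then $t_{ji}$ is nonincreasing in $i$, and $t_{Ji}=\sigma^-_{Ji}$. Also $t_{jI}\ge(1-o(1))\sigma^*_{jI}$ whenever $(j,I)$ is live for $z^*$. Put
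\[ v=\sum_{j\le J,\ i>I}t_{jI}\frac{\alpha_i}{\alpha_I}\rho^+_{ji},\qquad\theta=\min\{1,\sqrt{nD^*}/v\}, \]
and define
\[
s_{ji}=\begin{cases}
(1-n^{-1/3})\,t_{ji}&j\le J,\ i\le I,\\
(1-n^{-1/3})\,\theta\,t_{jI}\,\alpha_i/\alpha_I&j\le J,\ i>I,\\
\kappa\min\{\sigma^*_{ji},\ \sigma^*_{jI}\sigma^-_{Ji}/\sigma^-_{JI}\}&j>J,\ i\le I,\\
\sigma^+_{ji}+n^{3/4}/\rho^+_{ji}&j>J,\ i>I.
\end{cases}
\]
By Lemma~\ref{lem:exposure} and~\eqref{eq:lowrows}, every woman obeys $s$ on $\cE$.

Let $U$ and $D$ be the actual numbers of top women and top men without a top partner. Let $\tilde U$ count the top women who are not secured, and let $\tilde D$ count the other women who are secured. Each of $\tilde U,\tilde D$ is a sum of independent indicators. By Lemma~\ref{lem:secured}, on $\cE$,
\begin{equation}\label{eq:balance}
U\le\tilde U,\qquad D\ge\tilde D,\qquad U-D=d.
\end{equation}

\medskip\noindent\textbf{Step 4: few women cross.}
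Put $\tilde h_i=\sum_{j>J}s_{ji}\beta_j/\beta_J$. Lemma~\ref{lem:one}(e) gives
\[ \E\tilde U=\sum_{i\le I}q_ie^{-\sum_{j\le J}s_{ji}}+(1+o(1))\sum_{i\le I}\frac{\tilde h_i}{s_{Ji}}\cdot q_is_{Ji}\psi_J(s_{\cdot i}). \]
By Step 1, $\sum_{j\le J}s_{ji}\ge\sum_{j\le J}s_{jI}\ge(1+c)S$. So the first sum is $o(U^0)$. In the order case, $\tilde h_i/s_{Ji}=O(\tau/\lambda)$ and $s_{Ji}\psi_J\le1$, so the second sum is $o(U^1)$.

In the sharp case, $\tilde h_i\le\kappa h_i$. Let $s'=\min\{s_{\cdot i},\sigma^-_{\cdot i}\}$. At every cell of this column that is live for $z^-$, we have $s\ge(1-o(1))\sigma^-$. For $j>J$ this follows from $\sigma^-\le\hat\Phi$ and~\eqref{eq:lowrows}. So $s'\simeq\sigma^-_{\cdot i}$ by Lemma~\ref{lem:one}(b), and
\[ q_is_{Ji}\psi_J(s_{\cdot i})\le q_is'_J\psi_J(s')=\sigma^-_{Ji}\rho^-_{Ji}+o(n). \]
By~\eqref{eq:minus} and Step 1, the second sum is at most $(1+o(1))\sum_{i\le I}h_i\rho^-_{Ji}+o(n\tau)\le(1-c)U^1$. Thus
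\begin{equation}\label{eq:U}
\E\tilde U=o(U^*)\ \text{ (order case)},\qquad\E\tilde U\le(1-c)U^1+o(U^0)\ \text{ (sharp case)}.
\end{equation}

\medskip\noindent\textbf{Step 5: many men cross.}
For $i>I$, let $s''=\max\{s_{\cdot i},\sigma^+_{\cdot i}\}$. Since $\theta v\le\sqrt{nD^*}=o(n)$, Lemma~\ref{lem:one}(b) gives $s''\simeq\sigma^+_{\cdot i}$. For $j\le J$, Lemma~\ref{lem:one}(d) then gives $q_i\psi_j(s_{\cdot i})\ge q_i\psi_j(s'')\sim\rho^+_{ji}$. So $\E\tilde D\ge(1-o(1))\theta v$. By~\eqref{eq:plus}, $v\ge\kappa^{-1}\sum_{j\le J}t_{jI}h'_j$. Also $\sqrt{nD^*}/D^*\to\infty$. With Step 1, this yields
\begin{equation}\label{eq:D}
\E\tilde D\ge\lambda'D^1,
\end{equation}
where $\lambda'\to\infty$ in the order case and $\lambda'=1+c$ in the sharp case.

Moreover,~\eqref{eq:minus} and Step 1 give $\sum_{i\le I}\rho^-_{Ji}\le(1-c)S'$. So Proposition~\ref{prop:typical}(ii) shows that, on $\cE$,
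\begin{equation}\label{eq:D0}
D\ge cn\,e^{-(1-c)S'}-O(\ln^2n).
\end{equation}

\medskip\noindent\textbf{Step 6: the contradiction.}
Put $Z=U^*+D^*\ge|d+\frac12|\ge\frac12$. By~\eqref{eq:balance} and~\eqref{eq:U}, on $\cE$ we have $D\le\tilde U+|d|=O_P(Z)$.

Suppose first that $D^0\ge cZ$. Then $S'\le\ln n+O(1)$. The first term of~\eqref{eq:D0} is therefore at least $n^c$, and its ratio to $Z$ tends to infinity. Hence $\P[\cE]\to0$. We may now assume $D^0=o(Z)$. Three cases remain.
\begin{itemize}
\item Suppose $Z\to\infty$. By~\eqref{eq:U},~\eqref{eq:D} and Chebyshev's inequality, with high probability $\tilde U-\tilde D\le U^*-D^*-cZ<d$. This contradicts~\eqref{eq:balance}.
\item Suppose $Z=O(1)$ and $d<0$. Then $D^1\ge\frac12-o(1)$, so the cut is critical and we are in the order case. By~\eqref{eq:D}, $\tilde D\to\infty$ in probability. This contradicts $\tilde D\le D=O_P(1)$.
\item Suppose $Z=O(1)$ and $d\ge0$. In the sharp case, noncriticality gives $U^1\to0$. So~\eqref{eq:U} gives $\E\tilde U\to0$ in both cases. But Lemma~\ref{lem:secured} gives $\tilde U\ge1$ on $\cE$.
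\end{itemize}
In every case $\P[\cE]\to0$.
\end{proof}

\section{Proofs for balanced markets}\label{app:balanced}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\emph{Sufficiency.} The markets are noncritical by Lemma~\ref{lem:balanced}. Put
\[ \sigma_{ji}=t\,\delta_j\alpha_i/\beta_j,\qquad\rho_{ji}=n\,\epsilon_i\beta_j/(t\alpha_i), \]
with $t$ chosen so that $\sigma_{kl}=\sigma^*_{kl}\asymp\ln n$. Then $\sum_i\alpha_i\rho_{ji}/\alpha_1\ge cn/(a\ln n)$ and $\sum_j\beta_j\sigma_{ji}/\beta_1\ge c\ln n/b$. Both tend to infinity. By Lemma~\ref{lem:one}(f), $(\sigma,\rho)$ is a near-solution with $F_{ji}\sim\delta_j\epsilon_in$.

Its only corner is $(k,l)$, so Proposition~\ref{prop:rigid} gives $\sigma^*\sim\sigma$ and $\rho^*\sim\rho$ at every cell. Lemma~\ref{lem:balanced} now gives $t\alpha_l(\bm\delta\cdot\bm\beta^{-1})\sim\ln n$. The predictions $R^M_j\sim(\bm\epsilon\cdot\bm\alpha)t/\beta_j$ and $R^W_i\sim n(\bm\delta\cdot\bm\beta)/(t\alpha_i)$ are thus those of~\eqref{eq:old}.

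\emph{Necessity.} We use the following observation. If $l$ is regular for $r$, $\phi_l(r)\to0$ and $\phi_1(r)\sim a\phi_l(r)$, then $a\phi_l(r)\to0$. Indeed, $aA_l-A_1$ is nonnegative and nondecreasing, and its mean tends to $0$. By Lemma~\ref{lem:one}(c), $\alpha_lx\ge c\phi_l(r)$ with probability at least $c$. At that point the function equals $u-(1-e^{-u})+o(1)$, where $u=ca\phi_l(r)$. So $u\to0$.

Suppose the men's formula holds. For tier $k$ it has order $a\ln n$, and ranks are at most $n$. So $a=O(n/\ln n)$, the markets are noncritical, and the numbers $R^M_j$ obey the formula. Summing over the men gives
\[ \sum_{j,i}q_i\sigma^*_{ji}\sim\frac{\bm\epsilon\cdot\bm\alpha}{\alpha_l}\,n\ln n\sim\sum_{j,i}q_i\frac{\alpha_i}{\alpha_l}\sigma^*_{jl}. \]
Each term on the left is at most the matching term on the right, and the term $(k,1)$ is a constant fraction of the right side. So $\sigma^*_{k1}\sim a\sigma^*_{kl}$. The observation gives $a=o(n/\ln n)$.

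Now $\gamma_j=\sum_i\alpha_i\rho^*_{ji}\ge\alpha_l\rho^*_{kl}$ satisfies $\gamma_j/\alpha_1\to\infty$. By Lemma~\ref{lem:one}(f), $R^M_j\sim n(\bm\epsilon\cdot\bm\alpha)/\gamma_j$ and $\alpha_l\rho^*_{kl}\asymp\gamma_k$. The formula forces $\gamma_1\sim b\gamma_k$. Since $\rho^*_{1i}\le b\rho^*_{ki}$ for all $i$, we get $\rho^*_{1l}\sim b\rho^*_{kl}$. As $\psi_k(\sigma^*_{\cdot l})\asymp1/\ln n$, the observation for women gives $b=o(\ln n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sorting}]
If $a\to1$, then $\hat\sigma_{\cdot l}\le\hat\sigma_{\cdot i}\le a\hat\sigma_{\cdot l}$ gives $\hat\sigma_{\cdot i}\simeq\hat\sigma_{\cdot l}$. So $N_{ji}/q_i$ does not depend on $i$, up to $o_P(1)$. The case $b\to1$ is symmetric. Theorem~\ref{thm:threshold} covers the third case.

Conversely, suppose there is no sorting and $a,b\ge1+c$. By Proposition~\ref{prop:corner} and Lemma~\ref{lem:balanced}, there is a near-solution with $F_{ji}\sim\delta_j\epsilon_in$, $\sigma_{kl}\asymp\ln n$ and $\rho_{kl}\asymp n/\ln n$. We show $a=o(\rho_{kl})$, using only that both corner entries tend to infinity. By symmetry this also gives $b=o(\sigma_{kl})$.

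We may assume $\rho=\Psi(\sigma)$. In the last column, $\psi_k\to0$. By Lemma~\ref{lem:one}(c), $B_k(y)\asymp\psi_k$ with probability at least $c$, and on that event $B_1(y)\ge(1+c)B_k(y)$. So $\rho_{1l}\ge(1+\eta)\rho_{kl}$ for a constant $\eta>0$. By total positivity, $\rho_{1\cdot}\ge(1+\eta)r$, where $r=\rho_{k\cdot}$. Let $\nu_i$ be as in Appendix~\ref{app:near}. Lemma~\ref{lem:one}(a) gives
\[ 1+o(1)=\frac{F_{11}F_{kl}}{F_{1l}F_{k1}}\ge\frac{\Phi_{11}\Phi_{kl}}{\Phi_{1l}\Phi_{k1}}\ge\frac{\int e^{-\eta K_r}d\nu_1}{\int e^{-\eta K_r}d\nu_l}\ge1. \]
All cells are live, so $K_r(x)$ has density at most $Ce^{-u}$ at $u$ under both $\nu_1$ and $\nu_l$. These measures are stochastically ordered, so the display forces their distribution functions to differ by $o(1)$ uniformly. Their likelihood ratio is monotone, so their total variation distance is also $o(1)$.

That ratio is proportional to $e^{(\alpha_1-\alpha_l)x}$, and $\alpha_1-\alpha_l\ge c\alpha_1$. Hence, under $\nu_1$, the variable $\alpha_1x$ lies in an interval of length $o(1)$ with probability $1-o(1)$. Its density is at most $1/\phi_1(r)$, so $\phi_1(r)\to0$. With $\gamma=\sum_i\alpha_ir_i$, Jensen's inequality gives $\gamma/\alpha_1\to\infty$. Lemma~\ref{lem:one}(f) gives $\gamma\asymp\alpha_l\rho_{kl}$, and so $a=o(\rho_{kl})$.
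\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frechet}]
The cells $(1,1)$ and $(2,2)$ are live for $z^*$. By Lemma~\ref{lem:one}(c), the value of a bottom man is at least $c/n$ with probability at least $c$. So $\sigma^*_{21}\asymp n$.

Consider the cut $(1,1)$, where $U^*=D^*+\frac12$. If $\rho^*_{11}=o(\sqrt n)$, Lemma~\ref{lem:one}(e) gives $U^*\to0$, which is impossible. So $\rho^*_{11}\ge c\sqrt n$, and the same lemma gives $D^*\to0$. Since $U^*\ge F^*_{21}\ge c\rho^*_{11}/\sqrt n$, we get $\rho^*_{11}\asymp\sigma^*_{11}\asymp\sqrt n$. The cut is a corner, so Proposition~\ref{prop:corner} gives $\hat\sigma_{11},\hat\rho_{11}=\Theta_P(\sqrt n)$.

The following statements hold with high probability. By Proposition~\ref{prop:typical}(iii), every top man has $x_m\le n^{-10}$. All values for bottom women are at least $n^{-3}$. So $M_1$ is matched to $W_1$, and every bottom man proposes to every top woman. Thus, for $w\in W_1$, the exposure $L_{2w}$ is a sum of $n/2$ independent standard exponentials, and $L_{2w}\sim n/2$ uniformly in $w$. Lemma~\ref{lem:exposure} and Proposition~\ref{prop:typical}(v) give $L_{1w}\sim\hat\Phi_{11}\sim\overline R^M_1$, also uniformly.

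Fix $t>0$ and $\eta\in(0,1)$. Let $\tilde U_\pm$ count the top women who are not secured for the thresholds $s_{11}=t\sqrt n$ and $s_{21}=(1\pm\eta)n/2$. By Lemma~\ref{lem:one}(e,f), $\tilde U_\pm$ is binomial with mean tending to $(1\pm\eta)/(4t)$.

If $\overline R^M_1>(1+\eta)t\sqrt n$, then Lemma~\ref{lem:secured} gives $\tilde U_+\ge1$. If $\overline R^M_1\le(1-\eta)t\sqrt n$, then a woman counted by $\tilde U_-$ could not have a top husband, so $\tilde U_-=0$. Therefore
\begin{align*}
\P\big[\,\overline R^M_1\le(1+\eta)t\sqrt n\,\big]&\ge e^{-(1+\eta)/(4t)}-o(1),\\
\P\big[\,\overline R^M_1\le(1-\eta)t\sqrt n\,\big]&\le e^{-(1-\eta)/(4t)}+o(1).
\end{align*}
Since $t$ and $\eta$ are arbitrary, the theorem follows.
\end{proof}

\end{document}
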